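# The window of sizes in which localized and extended states coexist in the Anderson model with long-range hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the band edge of the Anderson model with dispersion $|k|^\alpha$, $\alpha<D/2$, and weak Gaussian disorder of strength $W$. Earlier theory of coexisting localized and extended states considered one optimal fluctuation in an otherwise clean sample. We treat the full random potential rigorously. Let $\rho=e^{-S/W^2}$, where $S$ is the action of the optimal fluctuation. For $\rho^{-1/(D-\alpha)}\ll L\ll\rho^{-2/D}$, the lowest plane waves remain eigenstates, and exponentially many localized eigenstates lie between them. Both exponents are sharp. Below this window the lowest levels contain only plane waves. Above it, up to $L\sim\rho^{-1/\alpha}$, localized states persist and the extended ones disappear. We also count the localized states at higher energies.

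## I. Introduction

The Anderson model with non-random hopping $\propto r^{-\beta}$ has been studied since the work of Burin and Maksimov [1] and Levitov [2]. For $0<\alpha\equiv\beta-D<D/2$, the level spacing $L^{-\alpha}$ at the band edge exceeds the disorder matrix element $WL^{-D/2}$. The edge states are therefore expected to stay extended at weak disorder [3,4]. A Gaussian potential also has rare deep fluctuations, which bind states of microscopic size. Similar resonances are known in disordered semimetals [5].

Tikhonov, Ioselevich and Feigel'man [6] observed numerically that both kinds of states occur at the same energies. They estimated the density $\rho$ of the resonances and the scattering rate that these produce. Temkin and Ioselevich [7] explained the observation by placing one optimal fluctuation in a clean finite system. They found that its state is effectively localized at $E>0$ if
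$$L\ll L_c(E)=E^{2-(D+1)/\alpha}.\tag{1}$$
Typical fluctuations entered their work through an order-of-magnitude estimate in $D=1$.

Since $L_c\to\infty$ as $E\to0$, Eq. (1) puts no upper limit on the size at which coexistence can occur. However, a sample large enough to contain a resonance at the required energy contains exponentially many others. They couple to each other and to the plane waves, and this problem was left open. Recent work addresses the ground state for bounded disorder [8] and localization in the infinite chain [9]. The closest rigorous result is that of Aizenman, Shamis and Warzel [10]. On the complete graph, they showed that one extended state survives among localized ones until it hybridizes with them. A related arrowhead model is studied in Ref. [11].

In this paper we keep the whole potential on the $D$-dimensional lattice of $N=L^D$ sites. Two estimates, not used in the proofs, explain the outcome. First, the number of resonances between neighboring plane-wave levels is $\rho NL^{-\alpha}$. It becomes large when $L^{-\alpha}$ drops below the crossover energy found in Ref. [6]. Second, a plane wave couples to each resonance with amplitude $N^{-1/2}$, and it should survive while this is smaller than their spacing $1/(\rho N)$. Coexistence thus requires
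$$\rho^{-1/(D-\alpha)}\ll L\ll\rho^{-2/D},\tag{2}$$
and this interval is nonempty precisely for $\alpha<D/2$. We prove that Eq. (2) is correct at both ends. Coexistence ends through the loss of the *extended* states, well before the scattering rate $\rho$ reaches the level spacing $L^{-\alpha}$.

## II. The problem statement

On the periodic lattice $(\mathbb Z/L\mathbb Z)^D$ let
$$H=\hat\varepsilon+V,\qquad \varepsilon(k)=\Big(4\sum_{i=1}^D\sin^2\frac{k_i}2\Big)^{\alpha/2},\qquad 0<\alpha<\min(2,D/2).$$
The $V_x$ are independent centered Gaussians of variance $W^2$. For $D\le4$ this is the whole range $\alpha<D/2$. On $\mathbb Z^D$ one has $(\hat\varepsilon f)_x=\sum_yJ(x-y)(f_x-f_y)$ with $J(r)\asymp|r|^{-D-\alpha}$ [12].

Write $\langle r\rangle=1+|r|$. The Green function $g=\hat\varepsilon^{-1}$ of the infinite lattice obeys $0<g(r)\le C\langle r\rangle^{\alpha-D}$, by the heat kernel bound quoted in Sec. IV. In particular $g\in\ell^2$. Define
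$$\kappa=\inf_\Psi\frac{\langle\Psi,\hat\varepsilon\Psi\rangle}{\|\Psi\|_4^2},\qquad S=\frac{\kappa^2}2,\qquad\rho=e^{-S/W^2},$$
where $\Psi$ is finitely supported on $\mathbb Z^D$. By duality $1/\kappa=\|g\|_{4/3\to4}$, which is finite by Young's inequality. The number $S$ is the least action $\frac12\sum V_x^2$ needed to bind a state, that is, $S_{\rm opt}(0)$ of Ref. [7].

We take the limit
$$W\to0,\qquad N=\rho^{-\sigma+o(1)},\qquad 0<\sigma<D/\alpha .$$
"W.h.p." means with probability tending to one, and $X\ll Y$ means $X/Y\le N^{-c}$ for a fixed $c>0$.

A *shell* is the span of the plane waves $k=2\pi n/L$ with a given $|n|$. Its rescaled energy is $|2\pi n|^\alpha$. A normalized eigenstate is *localized* if, for some site $x$,
$$\psi=\psi^{\rm core}+\psi^{\rm tail},\qquad|\psi^{\rm core}_y|\le C_0\langle y-x\rangle^{\alpha-D},\qquad\|\psi^{\rm tail}\|_2\le N^{-c_0}.\tag{3}$$
Here $C_0$ and $c_0$ are independent of $W$. Such a state has an inverse participation ratio of order one.

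**Theorem.** Fix $\mathcal E>0$ different from all rescaled shell energies. For every small enough $\theta>0$ there is a non-random band edge $E_*=O(W)$ such that the following statements hold w.h.p. We call $|E-E_*|\le\mathcal EL^{-\alpha}$ the edge interval.

**(a)** Let $\sigma<2$. Each shell with $|2\pi n|^\alpha<\mathcal E$ gives as many orthonormal eigenstates as its dimension. They lie within $o(1)$ of the shell in norm, and their energies are $E_*+(|2\pi n|^\alpha+o(1))L^{-\alpha}$. If $\sigma<D/(D-\alpha)$, the edge interval contains no other states.

**(b)** Let $\mu=N^{-a}$ with $0<a\le\alpha/D$, and let $\nu=\mu^{D/\alpha-1}$, the order of the clean density of states at energy $\mu$. Assume
$$N\nu^2\ll1,\qquad N\rho\nu\ll1.\tag{4}$$
Fix real $e_1<e_2$. With suitable constants in Eq. (3), the number of localized eigenstates in $[E_*+e_1\mu,E_*+e_2\mu]$ is $\rho N\mu\,N^{O(\theta)}$ if $\rho N\mu\gg1$. It is zero if $\rho N\mu\ll1$.

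**(c)** Let $\sigma>2$. There is a single set of at most $N^{1-c}$ sites that carries all but $o(1)$ of the norm of every eigenstate in the edge interval.

Condition (4) always holds for $\mu=L^{-\alpha}$. Hence for $D/(D-\alpha)<\sigma<2$ about $\rho L^{D-\alpha}$ localized states lie between any two consecutive low shells of extended states. This is the window (2).

In the proofs, exponents $c>0$ do not depend on $\theta$ or $\mathcal E$, and may decrease from line to line. Constants $C$ may depend on all fixed parameters. We write $X\preceq Y$ for $X\le N^{O(\theta)}Y$, and put $s=1-\theta$. The parameter $\theta$ is so small that $N^{-c}$ always dominates $N^{O(\theta)}$.

## III. The optimal fluctuations and the background potential

We first choose a nearly optimal fluctuation. Take a finitely supported $\Psi$ whose ratio in the definition of $\kappa$ is at most $(1+\theta)\kappa$. The potential $-\Psi^2\langle\Psi,\hat\varepsilon\Psi\rangle/\|\Psi\|_4^4$ makes the energy of $\Psi$ vanish. Scaling it down if necessary gives $V^\circ<0$ on a finite set $X_0$ with $\||V^\circ|^{1/2}g|V^\circ|^{1/2}\|=1$. Thus
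$$\kappa\le\|V^\circ\|_2\le(1+\theta)\kappa,\qquad\max\operatorname{spec}\,(1/V^\circ+g_{X_0X_0})=0.\tag{5}$$

### A. Removing the strong fluctuations

Let $r_0\ge\operatorname{diam}X_0$ be a large constant, fixed in the Appendix, and let $v_0$ be the volume of a ball of radius $r_0$. Choose $\delta,\gamma>0$ with
$$\delta\sqrt{v_0}\le\theta\kappa/2,\qquad3\delta\le\min|V^\circ|,\qquad\gamma^2<\min(\theta,\delta^2/2\sigma S).$$
Write $V=V'+V''$, with independent Gaussian parts of variances $(1-\gamma^2)W^2$ and $\gamma^2W^2$.

Let $n_x$ be the $\ell^2$ norm of $V'$ in the ball of radius $r_0$ around $x$. Let $\omega_x$ equal 1 for $n_x\le(1-3\theta)\kappa$, equal 0 for $n_x\ge(1-2\theta)\kappa$, and be linear in $n_x$ in between. Define
$$l_x=\omega_x(|V'_x|+\delta)+(2\delta-|V'_x|)_+,\qquad U_x=\max\{-l_x,\min(V_x,l_x)\}.$$
Then
$$H=H_0+v,\qquad H_0=\hat\varepsilon+U,\qquad v=V-U,\qquad B=\operatorname{supp}v.$$

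By Gaussian tail bounds, the translation-invariant event
$$\Omega=\Big\{\|V''\|_\infty\le\delta,\ \ \max_xn_x^2\le2\sigma S+1,\ \ N^{-1}\sum_xV_x^2\le2W^2\Big\}$$
holds w.h.p. On $\Omega$ the potentials $U$ and $v$ are bounded, and three further properties hold.

**(U1)** For $t\in[0,1]$ and $|\lambda|\le\delta$, the $\ell^2$ norm of $tU-\lambda$ in any ball of radius $r_0/2$ is at most $(1-\theta)\kappa$. Indeed, if the ball contains a site with $\omega_x>0$, it lies in the $r_0$-ball around $x$, and $|U|\le|V|$. Otherwise $|U|\le2\delta$ throughout the ball.

**(U2)** The map $(V',V'')\mapsto U$ is Lipschitz in $\ell^2$, with a constant independent of $r_0$. To see this, use $|\Delta U_x|\le|\Delta V_x|+2|\Delta V'_x|+(|V'_x|+\delta)|\Delta\omega_x|$. Here $\theta\kappa|\Delta\omega_x|$ is at most the norm of $\Delta V'$ in the ball around $x$. Square, sum over $x$, and use the bounds on $n_x$ and $\delta\sqrt{v_0}$.

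**(U3)** The set $B$ is contained in $\{x:n_x>(1-3\theta)\kappa\}$. Each such event has probability $\preceq\rho$, by the $\chi^2$ tail bound. Events at mutual distances above $2r_0$ are independent.

### B. Clusters

Apply the Chernoff bound on each of boundedly many sublattices. By (U3), w.h.p. every ball of radius $r$ contains $\preceq1+\rho r^D$ sites of $B$. Markov's inequality gives $|B|\preceq\rho N$.

Fix $\vartheta$ with $D/(2D-2\alpha)<\vartheta<1$, and put $r_1=\rho^{-\vartheta/D}$. Join sites of $B$ at distance at most $r_1$, and call the components *clusters*.

The probability of finding $j$ independent events of (U3) within distance $C_jr_1$ of each other is at most $C_jN(\rho r_1^DN^{O(\theta)})^j$. This tends to zero for large fixed $j$, so w.h.p. cluster sizes are bounded. The same count for pairs shows that clusters of diameter above $2r_0$ contain $\preceq N\rho^2r_1^D\ll\rho N$ sites in total.

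Summing over dyadic distances, we get for each $x$ in a cluster $X$
$$\sum_{y\in B\setminus X}|x-y|^{-s(D-\alpha)}\preceq r_1^{\alpha-D}+\rho L^\alpha\ll1,\tag{6}$$
$$\sum_{y\in B\setminus X}|x-y|^{-2s(D-\alpha)}\preceq r_1^{2\alpha-2D}+\rho r_1^{2\alpha-D}\ll\rho.\tag{7}$$

### C. The remaining randomness

Let $\mathcal F$ be generated by $V'$, $U$, $B$ and the signs of $v$ on $B$. Given $\mathcal F$, the $v_x$ with $x\in B$ are independent Gaussians, each conditioned to a half-line. Their standard deviation before conditioning is $\gamma W$, and their centers are bounded. By the Mills ratio bound, their densities are at most $CW^{-2}\min(1,v^{-2})$. The same bound then holds for the densities of $d_x=1/v_x$.

All properties of $H_0$ and $B$ used below are $\mathcal F$-measurable and hold w.h.p. From Sec. V on, probabilities are conditional on $\mathcal F$ with these properties in force.

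## IV. Low energy properties of the background system

Let $\lambda_0<\lambda_1\le\dots$ and $u_0,u_1,\dots$ be the eigenvalues and real normalized eigenvectors of $H_0$. Let $h>0$ be the ground state, rescaled to have spatial mean one.

**Lemma 1.** There is a non-random $E_*=O(W)$ such that, w.h.p.,
$$C^{-1}\le h\le C,\qquad N^{-1}\|h-1\|_2^2\le W,\qquad|\lambda_0-E_*|\le N^{-1/2}.$$

The proof is in the Appendix. Since $N^{-1/2}\ll L^{-\alpha}$, we may measure energies from $\lambda_0$. We absorb this shift into $U$, so that $\lambda_0=0$.

### A. The Green function

The ground-state representation reads
$$\langle hf,H_0hf\rangle=\mathcal D_h(f):=\tfrac12\sum_{x,y}J(x-y)h_xh_y|f_x-f_y|^2.$$
Thus $h^{-1}e^{-tH_0}h$ describes a random walk. By the min-max principle, each $\lambda_j$ is comparable to the corresponding clean level.

We use Ref. [13] (Theorem 1.5 and Remark 1.7). A walk on $\mathbb Z^D$ with conductances $\asymp|x-y|^{-D-\alpha}$ and site weights $\asymp1$ has heat kernel $\asymp\min(t^{-D/\alpha},t|x-y|^{-D-\alpha})$. The constants depend only on those in the hypotheses. Summing over periodic images gives
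$$0\le e^{-tH_0}(x,y)\le C\min\Big(t^{-D/\alpha},\frac t{|x-y|^{D+\alpha}}\Big)+\frac CN\mathbf 1_{t>L^\alpha}.\tag{8}$$
This holds for any potential whose ground state is bounded above and below.

Let $L^{-\alpha}\le\mu\le1$ and $\Gamma=(H_0+\mu)^{-1}$. Fix an integer $k>D/\alpha$, and put $w_n=[\mu/(\lambda_n+\mu)]^k$. Integrating Eq. (8) against $t^{j-1}e^{-\mu t}$ gives
$$\mu^{j-1}(\Gamma^j)_{xy}\le C_j\langle x-y\rangle^{\alpha-D},\qquad\sum_nw_nu_n(x)^2\le C\mu\nu.\tag{9}$$
In particular $H_0$ has at most $CN\mu\nu$ levels below $C\mu$. Also $\|u_j\|_\infty\le CN^{-1/2}$ for fixed $j$.

For $|z|\le C\mu$, split $R(z)=(H_0-z)^{-1}$ as
$$R=R^{\rm sh}+R^{\rm lo},\qquad R^{\rm sh}=\sum_{j=1}^k(z+\mu)^{j-1}\Gamma^j,\qquad R^{\rm lo}=(z+\mu)^k\Gamma^kR.$$
Equation (9) and the eigenfunction expansion give
$$|R^{\rm sh}_{xy}|\le C\langle x-y\rangle^{\alpha-D},\qquad|R^{\rm lo}_{xy}|\le C\sqrt{p_xp_y},\qquad\|R^{\rm lo}\delta_x\|_2\le Cb_x,\tag{10}$$
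where
$$p_x=\sum_n\frac{w_nu_n(x)^2}{|\lambda_n-z|},\qquad b_x^2=\sum_n\frac{w_nu_n(x)^2}{|\lambda_n-z|^2}.$$

### B. The lowest states

**Lemma 2.** For fixed $j$, $L^\alpha\lambda_j$ converges to the $j$th rescaled shell energy, counted with multiplicity. Moreover $u_j=h[\phi_j+o(N^{-1/2})]$ uniformly in space, where $\phi_j$ is a unit vector of that shell.

*Proof.* Put $f=u_j/h$, so that $\|f-u_j\|_2=o(1)$ by Lemma 1. For a low plane wave $\phi$ of energy $\varepsilon$, the sum $\sum_yJ(x-y)|\phi_x-\phi_y|^2$ equals $2\varepsilon/N$ at every $x$. The Cauchy–Schwarz inequality and Lemma 1 then give $\mathcal D_h(\phi,f)-\mathcal D_1(\phi,f)=o(L^{-\alpha})$. Hence
$$(\lambda_j-\varepsilon)\langle\phi,u_j\rangle=o(L^{-\alpha}).$$

Since $\mathcal D_1(f)\le CL^{-\alpha}$, the vector $u_j$ lies in finitely many shells up to an arbitrarily small error. Since $\mathcal D_h(\phi)\le CL^{-\alpha}$, each $\phi$ likewise lies in the span of finitely many $u_j$. This proves the convergence of the levels, and $\|f-\phi_j\|_2=o(1)$.

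Finally, $f=e^{t\lambda_j}\mathcal P_tf$ with $\mathcal P_t=h^{-1}e^{-tH_0}h$. Take $t=t_0L^\alpha$ with $t_0<1$. By Eq. (8),
$$\|\mathcal P_t(f-\phi_j)\|_\infty=o(N^{-1/2}),\qquad\|\mathcal P_t\phi_j-\phi_j\|_\infty\le Ct_0^cN^{-1/2}.$$
Let $t_0\to0$ after $W\to0$. ∎

Let $P$ project on the levels of $H_0$ below $\mathcal EL^{-\alpha}$, let $M$ be its rank, and put $Q=1-P$ and $R^Q=QR$. Suppose that $z=O(L^{-\alpha})$ stays at distance at least $L^{-\alpha}/C$ from the levels in $Q$. Apply Eq. (10) with $\mu=L^{-\alpha}$, so that $\nu=L^{\alpha-D}$. The entries of $PR^{\rm sh}$ and $QR^{\rm lo}$ are $O(\nu)$, and therefore
$$|R^Q_{xy}|\le C\langle x-y\rangle^{\alpha-D},\qquad\|R^Q\delta_x\|_2\le C.\tag{11}$$
The same bounds hold for $R(iL^{-\alpha})$.

## V. Multiple scattering on the strong fluctuations

The Green function $G=(H-z)^{-1}$ satisfies
$$G=R-RTR,\qquad T=v-vGv=(d+R_{BB})^{-1}.$$
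With $T=(d+R^Q_{BB})^{-1}$ instead, $G^Q=(QHQ-z)^{-1}$ satisfies
$$G^Q=R^Q-R^QTR^Q,\qquad G^QQv=R^QT,\qquad PGP=(H_0-z+PTP)^{-1}.\tag{12}$$
The last inverse is taken in the range of $P$.

### A. Coupling between clusters

Let $A$ be any $\mathcal F$-measurable symmetric matrix on $B$ with $\operatorname{Im}A\ge0$, and put $T=(d+A)^{-1}$. Let $T^{(X)}$ be the same inverse with the cluster $X$ deleted. Define $\mathsf A_{xy}=|A_{xy}|^s$ for sites in different clusters, and $\mathsf A_{xy}=0$ otherwise.

For weights $\beta_y\ge1$ with $\sum_B\beta_y^2\le C|B|$, set
$$\Delta_X=A_{X,B\setminus X}T^{(X)}A_{B\setminus X,X},\qquad Y_X=\sum_{x\in X}\ \sum_{y,y'\in B\setminus X}|A_{xy}||T^{(X)}_{yy'}|\beta_{y'}.$$
Neither quantity depends on the values of $d$ in $X$.

**Lemma 3.** If $\|\mathsf A\|\ll1$, then $\|T\|_1:=\sum_{x,y}|T_{xy}|\preceq\rho N$ w.h.p. Moreover,
$$\sum_X\mathbb E\,Y_X^s\le|B|N^{-c},\qquad\mathbb E\|\Delta_X\|^s\preceq\sum_{x\in X}\sum_y\mathsf A_{xy}^2.$$

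*Proof.* We use the fractional moment method of Aizenman and Molchanov [14], applied to whole clusters.

The $\{x,y\}$ block of $T$ is $(d+A')^{-1}$, where $\operatorname{Im}A'\ge0$ and $A'$ is independent of $d_x,d_y$. For a dissipative matrix $A''$, an entry of $(u+A'')^{-1}$ exceeds $t$ in modulus on a set of real $u$ of measure at most $C/t$ (Ref. [15], Lemma 3.1). Apply this with $u=(d_x+d_y)/2$ and integrate over $d_x-d_y$, using the density bound of Sec. III C. For $x=y$, take $u=d_x$. The average of $|T_{xy}|^s$ over $d_x,d_y$ is then at most $K=CW^{-4}$.

For $x\in X$ and $y\notin X$, block inversion gives
$$T_{xy}=-\sum_{x'\in X}\sum_{y'\notin X}T_{xx'}A_{x'y'}T^{(X)}_{y'y}.$$
Let $\mathsf t_{xy}$ be the maximum of $\mathbb E|T_{xy}|^s$ over all deletions of clusters not containing $x,y$. Let $\Pi_{xy}$ indicate that $x$ and $y$ share a cluster. Averaging first over $d$ in $X$ gives $\mathsf t\le K\Pi+K\Pi\mathsf A\mathsf t$ entrywise. Since $\|\Pi\|\le C$, iteration yields $\|\mathsf t\|\le CK\preceq1$.

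The three claims follow by bounding $\langle1,\mathsf t1\rangle$, $\langle1,\mathsf A\mathsf t\beta^s\rangle$ and $(\mathsf A\mathsf t\mathsf A)_{xx'}$ with this operator norm. The first also uses Markov's inequality. ∎

By Eq. (6), the lemma applies whenever Eq. (11) holds.

### B. Resonant clusters

**Lemma 4.** There is a constant $C_1$, independent of $\theta$, with the following property. Fix $C_2$, take $\theta$ small, and let $z=E+i\eta$ with $\rho N\eta\gg1$. Each statement below holds with probability at least $1-N^{-c}$.

(i) Assume Eq. (4), $|E|\le C\mu$, $\eta=\mu N^{-C_2\theta}$ and $A=R_{BB}$. Then $-\operatorname{Im}\operatorname{Tr}T\ge\rho N^{1-C_1\theta}$.

(ii) Assume $\eta=\rho N^{-C_2\theta}$ and $A=R^Q_{BB}$, with $E$ within $o(L^{-\alpha})$ of a level in $P$. Then $-\operatorname{Im}PTP\ge\rho N^{-C_1\theta}P$.

*Proof.* In case (ii) put $\mu=L^{-\alpha}$ and read $R^Q$ for $R$.

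*Bounds on $A$.* Equations (9)–(11) give $|A_{xy}|\preceq\langle x-y\rangle^{\alpha-D}+\nu$ and $\|R\delta_x\|_2\le C$. In case (i) the latter uses $b_x^2\le C\mu\nu/\eta^2\ll1$. Equations (4), (6) and (7) then give
$$\|\mathsf A\|\ll1,\qquad\sum_y\mathsf A_{xy}^2\le\rho N^{-c}\le\eta N^{-c/2}.\tag{13}$$
From $\operatorname{Im}R=\eta R^*R$ we get $\operatorname{Im}A_{xx}\le C\eta$ and $\operatorname{Im}A\ge\eta/C$. In case (ii) the lower bound uses $\|Pf\|^2\le C|B|N^{-1}\|f\|^2$ for $f$ supported in $B$. Consequently
$$-\operatorname{Im}T=T^*(\operatorname{Im}A)T\ge(\eta/C)\,T^*T.\tag{14}$$

*Traps.* Fix a small $\zeta>0$, then a small $\delta_1\le\min(\delta,\zeta)$ and a large $r_2>4r_0$. Call $X=x_0+X_0$ a *trap* if two conditions hold. On $X$, the potential $V$ is negative and $V'$ is within $\delta_1$ of the translated $V^\circ$. Elsewhere in the ball of radius $r_2$ around $X$, both $|V|$ and $|V'|$ are at most $\delta_1$.

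By Eq. (5), $l_x=U_x=0$ on a trap before the energy shift. The rest of the ball is outside $B$. Being a trap is an $\mathcal F$-measurable event with unconditional probability at least $\rho N^{-O(\theta)}$. These events are independent on a sparse enough sublattice of bounded spacing, to which we restrict $x_0$.

Thus w.h.p. each cube of any fixed finite partition of the torus into macroscopic cubes contains at least $\rho N^{1-O(\theta)}$ traps. By Sec. III B, all but a negligible number of them are whole clusters. We keep only those.

*The environment of a trap.* The resolvent identity gives $A_{xy}=\Gamma_{xy}+o(1)$, since $|z+\mu|\|\Gamma\delta_x\|\|R\delta_y\|\to0$. In case (ii) we also use $(P\Gamma)_{xy}=O(\nu)$.

Let $g_\mu=(\hat\varepsilon+\mu)^{-1}$ on the torus, which converges to $g$ at fixed distance. The identity $\Gamma-g_\mu=-g_\mu U\Gamma$ and Eq. (9) give
$$|A_{xy}-g(x-y)|\le C(\delta_1+r_2^{2\alpha-D})+o(1),\qquad x,y\in X.$$
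We choose $\delta_1,r_2$ so that $\|\operatorname{Re}A_{XX}-g_{XX}\|\le\zeta/4$.

*Active traps.* Call a trap *active* if the largest eigenvalue of $d_X+\operatorname{Re}A_{XX}$ lies in $[-\eta,\eta]$. These events are independent given $\mathcal F$. By the density bound, each has probability at most $CW^{-2}\eta$.

For the lower bound, consider the cube $\|d_X-1/V^\circ\|_\infty\le\zeta$. There the density of $d_X$ is at least $C^{-1}\exp(-C\zeta^2/\gamma^2W^2)$, which exceeds $N^{-\theta}$ for small $\zeta$. A common shift of all $d_x$ shifts the eigenvalue by the same amount. By Eq. (5), the active part of the cube therefore has volume at least $\eta/C$.

Chebyshev's inequality now gives at least $\rho N^{1-O(\theta)}\eta$ active traps in each cube, with probability $1-N^{-c}$.

Call a trap *spoiled* if $\|\Delta_X\|>\eta$ or $Y_X>W$, with $\beta=1$. For each $X$, this event is independent of $X$ being active. By Lemma 3 and Eq. (13), the expected number of spoiled active traps is at most $\rho N^{1-c}\eta$. We discard them.

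*Conclusion.* For a remaining active trap, let $e$ be the unit top eigenvector of $d_X+\operatorname{Re}A_{XX}$. It is positive by the Perron–Frobenius theorem. The symmetric matrix $(T_{XX})^{-1}=d_X+A_{XX}-\Delta_X$ maps $e$ to a vector of norm at most $C\eta$. Hence
$$\|T_{XX}f\|\ge|e\cdot f|/(C\eta)\quad\text{for all }f.\tag{15}$$
Summing over traps in Eq. (14) proves (i).

For (ii), let $u$ be a unit vector in the range of $P$. By Lemma 2, $u/h$ is uniformly close to a trigonometric polynomial of bounded degree. So on some cube of a sufficiently fine fixed partition, $u/h$ differs by at most $|u_*|/2$ from a constant $u_*$ with $|u_*|\ge N^{-1/2}/2$. Also
$$(Tu)_X=T_{XX}\big[u_X+O(N^{-1/2}Y_X)\big].$$
Equation (15) gives $\|(Tu)_X\|^2\ge1/(CN\eta^2)$ for the remaining active traps in that cube. Summing in Eq. (14) proves (ii). ∎

## VI. Localized vs extended wave functions

### A. Plane waves for $\sigma<2$

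Use Eq. (12) at each of the $M$ real energies $z=\lambda_j$ in $P$. Lemma 3 and Eq. (11) give, w.h.p.,
$$\|R^QTP\|\preceq\rho N^{1/2}\ll1,\qquad\|PTP\|\preceq\rho\ll N^{-1/2},\qquad\|G^Q\|\preceq L^\alpha+\rho N\ll N^{1/2}.$$

The vector $\tilde u_j=u_j-R^QTu_j$ satisfies $(H-\lambda_j)\tilde u_j=PTu_j$. Hence $u_j$ lies within $N^{-c}$ of the spectral subspace of $H$ for $|E-\lambda_j|\le N^{-1/2}$.

Conversely, let $\psi$ be an eigenstate in this interval. Then
$$Q\psi=-G^Q(E)QvP\psi=-\big[1-(E-\lambda_j)G^Q(\lambda_j)\big]^{-1}R^QTP\psi,$$
so $\|Q\psi\|\le N^{-c}$.

The union of these intervals therefore contains exactly $M$ eigenstates, whose span is close to the range of $P$. Intervals belonging to different shells are disjoint. Lemmas 1 and 2 now give the first claim of (a).

If $\sigma<D/(D-\alpha)$, take $\mu=L^{-\alpha}$ and $z=i\mu$. Then
$$\mu\|G-R\|\le C\mu\|T\|_1\preceq\rho L^{D-\alpha}\ll1.$$
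The operators $H/\mu$ and $H_0/\mu$ are thus close in the norm resolvent sense. They have the same number of levels in $[-\mathcal E,\mathcal E]$, which completes (a).

### B. Localized states

Let $I=[e_1\mu,e_2\mu]$, and let $\psi_n,E_n$ be the eigenpairs of $H$. We use spectral averaging [16]: for $x\in B$ and a Borel set $\mathcal I$ that does not depend on $v_x$,
$$\mathbb E\sum_{E_n\in\mathcal I}\psi_n(x)^2\le CW^{-2}\,\mathbb E|\mathcal I|.\tag{16}$$
Write $\|\psi\|_B^2=\sum_{x\in B}\psi_x^2$.

*Upper bound.* Iterating $\psi=(E+\mu)\Gamma\psi-\Gamma v\psi$ gives $\psi=(E+\mu)^k\Gamma^k\psi-R^{\rm sh}v\psi$. By Eqs. (9) and (10),
$$\|\psi\|_\infty\le C\sqrt{\mu\nu}+C\|\psi\|_B.$$
A localized state has $\|\psi\|_\infty\ge1/C$, and hence $\|\psi\|_B\ge1/C$. Equation (16) and Markov's inequality bound the number of such states by $\rho N\mu N^{O(\theta)}$. If $\rho N\mu\ll1$, there are none.

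*The total weight on $B$.* Now let $\rho N\mu\gg1$. Apply Lemma 4(i) at the midpoint $E$ of $I$:
$$\sum_n\|v\psi_n\|^2\frac\eta{(E_n-E)^2+\eta^2}=-\operatorname{Im}\operatorname{Tr}T\ge\rho N^{1-C_1\theta}.$$
By Eq. (16), levels outside $I$ contribute at most $\rho N^{1+O(\theta)}\eta/\mu$, where the exponent does not depend on $C_2$. For large $C_2$ this is negligible. Therefore, w.h.p.,
$$\sum_{E_n\in I}\|\psi_n\|_B^2\ge\rho N\mu\,N^{-O(\theta)}.\tag{17}$$

*Most of this weight belongs to localized states.* Put $\Xi=N^{c'}$ with a small $c'>0$. Remove from $I$ the energies within $1/(N\nu\Xi)$ of a level of $H_0$. They have measure at most $C\mu/\Xi$. On the remaining set, Eq. (9) gives
$$\int p_x\,dE\le C\mu\nu\ln N,\qquad\int b_x^2\,dE\le C\mu N\nu^2\Xi.$$
After removing a further set of measure at most $C\mu\ln N/\Xi$, we have
$$\sum_{x\in B}p_x\le|B|\nu\Xi\ll1,\qquad\sum_{x\in B}b_x^2\le|B|N\nu^2\Xi^2\le|B|N^{-c},$$
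by Eq. (4). Call the energies that remain *good*.

The matrix $(p_xp_y)^{s/2}$ has rank one and norm $\sum_Bp_x^s\ll1$. By Eqs. (6) and (10), Lemma 3 therefore applies at good energies, with $A=R_{BB}(E)$ and $\beta_y=1+b_y$.

For $x$ in a cluster $X$, call the pair $(x,E)$ *regular* if all of the following hold:

- $E$ is good and $\operatorname{diam}X\le2r_0$;
- $b_y\le N^{-c}$ for all $y\in X$;
- $T^{(X)}$ exists and $Y_X\le N^{-c}$.

These conditions do not involve $v_x$. After reducing $c$, the expected measure of irregular energies, summed over $x\in B$, is at most $\rho N^{1-c}\mu$.

Suppose $(x,E_n)$ is regular for some $x$, and put $q=v\psi_n$. Then $\psi_n=-Rq$ and $(d+A)q=0$. It follows that $q_{B\setminus X}=-T^{(X)}A_{B\setminus X,X}q_X$. In the decomposition
$$\psi_n=-R^{\rm sh}q_X-\big(R^{\rm lo}q_X+Rq_{B\setminus X}\big),$$
the first term obeys the core bound of Eq. (3). The bracket has norm at most $C(\max_Xb_y+Y_X)\le CN^{-c}$. Thus $\psi_n$ is localized.

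A non-localized state therefore has $(x,E_n)$ irregular for every $x\in B$. By Eq. (16), the expected weight on $B$ of all such states is at most $\rho N^{1-c}\mu$. This is negligible in Eq. (17). Each state contributes at most one to that sum, which proves (b).

### C. Loss of the extended states for $\sigma>2$

Put $\mu=L^{-\alpha}$, and define $P$ with a larger fixed cutoff $\mathcal E'>\mathcal E$. We first show that, w.h.p.,
$$\max_n\|P\psi_n\|=o(1).\tag{18}$$

Take $z=\lambda_j+i\eta'$, where $\lambda_j$ is a level in $P$ and $\eta'=\rho N^{C_3\theta}$. Lemma 3 gives $\|PTP\|\preceq\rho$, which is $o(\eta')$ for large $C_3$. By Eq. (12),
$$\eta'\operatorname{Im}\langle u_j,G(z)u_j\rangle=1-o(1).$$
So $u_j$ has spectral weight $o(1)$ outside $|E-\lambda_j|\le\eta'$. This proves Eq. (18) for eigenstates outside all these intervals.

Cover the intervals by a grid of step $\eta=\rho N^{-(C_1+1)\theta}$. The grid has $N^{O(\theta)}$ points, and $\rho N\eta\gg1$ because $\sigma>2$. Hence Lemma 4(ii) holds w.h.p. at all grid points simultaneously. At each of them, Eq. (12) gives $\|PG(E+i\eta)P\|\le N^{C_1\theta}/\rho$. An eigenstate within $\eta$ of a grid point then obeys
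$$\|P\psi_n\|^2\le2\eta\|PG(E+i\eta)P\|\le2N^{-\theta}.$$
This completes Eq. (18).

Next take $z=i\mu$. The rows of $R$ have $\ell^1$ norm at most $CL^\alpha$. Lemma 3 gives
$$\mu\sum_{x,y}|(G-R)_{xy}|\le CL^\alpha\|T\|_1\preceq N\rho L^\alpha\le N^{1-2c}.$$
Let $\Lambda_*$ consist of the sites whose row sum in $\mu|G-R|$ exceeds $N^{-c}$. Then $|\Lambda_*|\le N^{1-c}$. By Schur's test, $\mu(G-R)$ restricted to the complement of $\Lambda_*$ has norm at most $N^{-c}$.

Let $\psi$ be an eigenstate with $|E|\le\mathcal E\mu$, and let $\varphi$ be its restriction to that complement. Since $\langle\psi,\varphi\rangle=\|\varphi\|^2$,
$$\frac{\|\varphi\|^4}{1+\mathcal E^2}\le\Big\langle\varphi,\frac{\mu^2}{H^2+\mu^2}\varphi\Big\rangle\le\Big\langle\varphi,\frac{\mu^2}{H_0^2+\mu^2}\varphi\Big\rangle+N^{-c}\le\|P\varphi\|^2+\frac1{\mathcal E'^2}+N^{-c}.$$
By Eq. (18), $\|P\varphi\|\le\|P\psi\|+C(|\Lambda_*|/N)^{1/2}=o(1)$. Letting $\mathcal E'\to\infty$ after $W\to0$ proves (c). ∎

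## VII. Conclusion

For the full Gaussian potential, the lowest levels of the band pass through three regimes as the sample grows:

- $L\ll\rho^{-1/(D-\alpha)}$: all of them are plane waves.
- $\rho^{-1/(D-\alpha)}\ll L\ll\rho^{-2/D}$: the plane waves survive, separated by about $\rho L^{D-\alpha}$ localized eigenstates.
- $\rho^{-2/D}\ll L\ll\rho^{-1/\alpha}$: localized states persist, and every state of the edge interval is concentrated on a vanishing fraction of the sample.

The boundaries are set by the exact action $S$, without the single-site or flat-band approximation. At given $W$ the window is finite, so there is no conflict with Mott's principle.

At higher energies, $N\nu^2\ll1$ reads $L\ll E^{2\,-\,2/\alpha}$ in $D=1$. This is exactly the condition (1) of Temkin and Ioselevich. For $\sigma<2$ it implies the second condition in Eq. (4). Part (b) then establishes their localized states in the presence of all other fluctuations, and also gives their number.

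Several questions remain open. For $D>1$ our sufficient condition is more restrictive than Eq. (1), which was derived from a rotationally symmetric spectrum, and we have not shown that ours is necessary. The plane-wave character is proved for any fixed number of shells. The threshold values of $\sigma$ and the range $\sigma\ge D/\alpha$ are not covered.

## Appendix: The ground state of the background system

We prove Lemma 1, with energies unshifted. Let $g_m=(\hat\varepsilon+m)^{-1}$ and $\chi=mg_m$, which is a probability kernel. In this Appendix, constants do not depend on $m$ or $r_0$.

**Step 1: a local bound.** Let $f_0$ be a function on $\mathbb Z^D$ with $\|f_0\|_2\le(1-\theta)\kappa$. Hölder's inequality gives $\|g|f_0|\|_{4\to4}\le1-\theta$.

Choose an integer $j_0$ such that $g\in\ell^p$ with $1/p=1/2+1/(4j_0)$. By Young's inequality, each application of $g|f_0|$ raises the reciprocal Lebesgue exponent by $1/(4j_0)$. After $j_0$ steps, $\ell^\infty$ is mapped into $\ell^4$. Therefore
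$$\|(g|f_0|)^j1\|_\infty\le C(1-\theta)^j.$$
Fix $j_1$ for which the right side is at most $1/4$.

Now let $f$ be periodic and obey the local bound (U1). Expand $(g_m|f|)^j1$ as a sum over paths, for $j\le j_1$. Paths whose steps are all shorter than $r_0/(2j_1)$ stay in one ball, and are covered by the preceding estimate because $g_m\le g$. The other paths contribute at most
$$j\kappa^jm^{1-j}\sum_{|r|\ge r_0/(2j_1)}g_m(r).$$
Given $m$, we choose $r_0$ to make this at most $1/4$. Then
$$\sum_{j\ge0}\|(g_m|f|)^j\|_{\infty\to\infty}\le C_*,\tag{19}$$
where $C_*\ge1$ depends on $\theta$ but not on $m$.

**Step 2: from averages to pointwise bounds.** Let $h_t$ be the mean-one ground state of $\hat\varepsilon+tU$, with energy $\lambda(t)$. Put $\xi=e^{-C_*}/(4C_*)$ and
$$\mathcal G_t=\Omega\cap\{\|\chi h_t-1\|_\infty\le2\xi,\ |\lambda(t)|\le\delta\}.$$
With $f=tU-\lambda(t)$, the eigenvalue equation reads $h_t=(1+g_mf)^{-1}\chi h_t$.

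Let $Z$ be the free walk and $\tau$ an independent exponential time of rate $m$. The Feynman–Kac formula and Jensen's inequality give
$$(1+g_mf)^{-1}1=\mathbb E\,e^{-\int_0^\tau f(Z_u)\,du}\ge e^{-g_m|f|}\ge e^{-C_*}.$$
By Eq. (19), on $\mathcal G_t$ we have $e^{-C_*}/2\le h_t\le2C_*$. Equations (8) and (9), and the gap bound $L^{-\alpha}/C$, therefore hold there. Since $\lambda(t)$ is the spatial mean of $tUh_t$, we also get $|\lambda(t)|\le CW$.

**Step 3: Lipschitz estimates.** Consider two potentials $F,F'$ of the form $tU$, each taken in its good event. Let $h,h'$ be their ground states and $\lambda,\lambda'$ their energies. Put $\mathcal H=\hat\varepsilon+F-\lambda$, so that
$$\mathcal Hh'=(F-F'+\lambda'-\lambda)h'.$$
The scalar product with $h$ gives $|\lambda-\lambda'|\le CN^{-1/2}\|F-F'\|_2$. Hence $\|\mathcal Hh'\|_2\le C\|F-F'\|_2$.

For a probability vector $\varphi$, the vector $\tilde\varphi=\varphi-N^{-1}\langle\varphi,h\rangle1$ is orthogonal to $h$. Moreover,
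$$\langle\varphi,h'-h\rangle=\langle\tilde\varphi,h'\rangle=\langle\mathcal H^{-1}\tilde\varphi,\mathcal Hh'\rangle.$$
By the gap bound, $\|\mathcal H^{-1}\tilde\varphi\|_2\le C\|(\mathcal H+L^{-\alpha})^{-1}\tilde\varphi\|_2$. Choose $p<2$ with $\langle r\rangle^{\alpha-D}\in\ell^p$, and let $1/\bar p=3/2-1/p$, so that $1<\bar p<2$. Equation (9) and Young's inequality give
$$|\langle\varphi,h'-h\rangle|\le C\big(\|\varphi\|_{\bar p}+L^\alpha N^{-1/2}\big)\|F-F'\|_2.\tag{20}$$

For $\varphi=\chi\delta_x$, Parseval's identity gives $\|\varphi\|_2^2\le N^{-1}+Cm^2$. By interpolation with $\|\varphi\|_1=1$, the prefactor in Eq. (20) is arbitrarily small for small $m$ and $W$. By (U2), $(\chi h_t)_x$ is then an $\ell_m$-Lipschitz function of $(V',V'')$ on $\mathcal G_t$, with $\ell_m$ as small as we wish.

**Step 4: concentration and continuation.** Extend this function to all $(V',V'')$ with the same Lipschitz constant. By Gaussian concentration [17], it deviates from its mean by more than $u$ with probability at most $2\exp(-u^2/2\ell_m^2W^2)$.

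Suppose $\mathbb P(\mathcal G_t)\ge1/2$. Translation invariance gives $\mathbb E[(\chi h_t)_x\mid\mathcal G_t]=1$, so the mean of the extension is $1+O(W)$. Since $W^2\ln N$ is bounded, we can fix $m$ so small that
$$\mathbb P\big(\mathcal G_t\cap\{\|\chi h_t-1\|_\infty>\xi\}\big)\le N^{-3}.$$

Start from $h_0=1$ and increase $t$ in steps of $1/N$. The ground state is continuous in $t$. As long as $\mathcal G_t$ holds, Eq. (20) shows that one step changes $\chi h_t$ by $O(N^{-1/2})$, while $|\lambda(t)|\le CW$. Thus the improved bound $\xi$ at one grid point implies $\mathcal G_t$ up to the next. Induction gives $\mathbb P(\Omega\setminus\mathcal G_t)\le N^{-2}$ at every grid point. So $\mathcal G_1$ holds w.h.p., and $C^{-1}\le h\le C$.

Finally, Eq. (20) with $\varphi=\delta_x$ gives $\mathbb E[(h_x-1)^2\mid\mathcal G_1]\le CW^2$ by the same concentration argument. The Lipschitz bound on $\lambda$ gives $\operatorname{Var}(\lambda_0\mid\mathcal G_1)\le CW^2/N$. Set $E_*=\mathbb E[\lambda_0\mid\mathcal G_1]$. Markov's inequality proves the remaining claims. ∎
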